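\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[bf,small]{titlesec}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mack}{\mathrm{Mack}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GAlg}{C_p\E_\infty\mathrm{Alg}}
\newcommand{\NAlg}{N\E_\infty\mathrm{Alg}}
\newcommand{\id}{\mathrm{id}}
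\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{obs}[equation]{Observation}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\title{On normed $\E_\infty$-rings and a presentation of finite $C_p$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\E_\infty$-ring $A$ in genuine $C_p$-spectra need not have norms.
Yang proved that supplying them, with all their coherences, amounts to giving one invariant ring map $N^{C_p}A^e\to A$ which lifts the multiplication.
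We give a short proof of this theorem.
Both kinds of structure are corepresented by $C_p$-symmetric monoidal $\infty$-categories, and we compare the two corepresenting objects by evaluating them at the two orbits.
The argument uses no monadicity theorem, operadic Kan extensions or geometric fixed points, and it works in every $C_p$-symmetric monoidal $\infty$-category.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
In a commutative ring one can multiply a family of elements indexed by a finite set.
In equivariant homotopy theory one also wants products indexed by finite sets with a group action.
These are the norms of Hill--Hopkins--Ravenel \cite{HHR16}.
Blumberg and Hill organized them using operads \cite{BH15}, and Bachmann--Hoyois \cite{BH21} and Nardin--Shah \cite{NS22} did so using $\infty$-categories.
For the group $C_p$ of prime order $p$, the outcome is the notion of a \emph{$C_p$-$\E_\infty$-algebra}.
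It has an operation for each map of finite $C_p$-sets, and these operations satisfy infinitely many coherence conditions.

Yang \cite{Yan23} showed that, in $C_p$-spectra, a small part of this structure determines the rest.
Her proof shows that both the full and the abbreviated structure are monadic over ordinary $\E_\infty$-rings.
It then computes one monad by a parametrized operadic Kan extension, and identifies it with the other by a calculation of mapping spaces involving geometric fixed points and the Tate diagonal.
We will derive her theorem directly from the decomposition of a finite $C_p$-set into orbits.

\subsection{Main result}
Let $\cC$ be a $C_p$-symmetric monoidal $\infty$-category, for example that of $C_p$-spectra.
Write $(-)^e$ for its restriction functor and $N$ for its norm.

\begin{defn}[Definition \ref{defn:normed}]
A \emph{normed $\E_\infty$-algebra} in $\cC$ consists of an $\E_\infty$-algebra $A$ in $\cC(C_p/C_p)$, a $C_p$-invariant map of $\E_\infty$-algebras $n\colon NA^e\to A$, and a $C_p$-invariant identification of $n^e$ with the multiplication $(A^e)^{\otimes p}\to A^e$, as maps of $\E_\infty$-algebras with $C_p$-action.
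\end{defn}

\begin{theorem}[Theorem \ref{thm:main}]
The forgetful functor from $C_p$-$\E_\infty$-algebras in $\cC$ to normed $\E_\infty$-algebras in $\cC$ is an equivalence.
\end{theorem}

For $C_p$-spectra this is the main theorem of \cite[Theorems 1.3 \& 4.23]{Yan23}.

Here is the idea.
A $C_p$-$\E_\infty$-algebra is a $C_p$-symmetric monoidal functor out of the category $\F$ of finite $C_p$-sets.
A normed algebra is such a functor out of a certain pushout, so we must show that this pushout is $\F$.
Now $C_p$-symmetric monoidal categories are Mackey functors, and their pushouts can be computed one orbit at a time.
At the free orbit nothing is being attached.
At the fixed orbit, the pushout replaces the free coproduct completion of the \emph{groupoid} of orbits by that of the \emph{category} of orbits.
The latter completion is the category of finite $C_p$-sets.

\begin{rmk}[Earlier work]
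The theorem for spectra and the definition of a normed algebra are due to Yang; no result of \cite{Yan23} is used in our proof.
The description of algebras as functors out of $\F$ comes from the monoidal envelopes of \cite{NS22,BHS22}.
Yang also uses envelopes, to compute free algebras.
Our one lemma is a form of the Segal--tom Dieck splitting, and versions for spectral Mackey functors appear in \cite[Theorem A.9]{Bar17} and \cite[Proposition 3.2.11]{McC21}.
Balderrama, Davies and Linskens \cite{BDL26} combine envelopes with the universal property of cocartesian operads, as we do, to study geometric fixed points of rings with norms; they obtain equivalences after inverting the order of the group.
An obstruction theory for norms, by Li and Pan, is announced in \cite{Pan26}.
The contribution of this note is the presentation of $\F$ in Proposition \ref{prop:pushout} and the proof that it gives.
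\end{rmk}

\subsection{Applications \& Examples}
We place no hypothesis on $\cC$: it need not be stable or have colimits.
In particular the theorem applies as it stands to modules over a $C_p$-$\E_\infty$-ring (Example \ref{ex:relative}).
It also describes the space of $C_p$-$\E_\infty$-structures on a given $\E_\infty$-algebra (Corollary \ref{cor:fiber}).

\subsection{Outline}
In \S\ref{sec:background} we state the general facts we use, and in \S\ref{sec:normed} we define normed algebras.
The comparison functor is constructed in \S\ref{subsec:gamma}.
The proof occupies \S\ref{subsec:free} and \S\ref{subsec:proof}, and \S\ref{sec:examples} lists some consequences.

\subsection{Notation \& Conventions}
Category means $\infty$-category, and $\cD^\simeq$ is the maximal subgroupoid of $\cD$.
We work in a universe large enough for $\cC$ to be small.
We fix a prime $p$ and put $G=C_p$.
The orbit category $\cO\subset\Fin_G$ has two objects, $G/e$ and $*=G/G$, and is the right cone on $BG$.
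We write $\pi\colon G/e\to *$ for the projection and put
\[
\partial\cO:=\cO^\simeq = BG\sqcup *.
\]

\section{Background}\label{sec:background}
We recall standard facts about Mackey functors, coproducts and envelopes.
None of them is particular to $C_p$ or to spectra.

\subsection{Mackey functors}
\begin{recollection}\label{rec:mackey}
Let $\Span$ be the category of spans of finite $G$-sets \cite{Bar17}, in which $\Map(X,Y)$ is the groupoid of diagrams $X\leftarrow Z\to Y$.
It is semiadditive, and sums of objects and of morphisms are given by disjoint union.
For a category $\cV$ with finite products, $\Mack(\cV)$ denotes the category of functors $\Span\to\cV$ which preserve finite products.
We write $f^*$ and $f_\otimes$ for the contravariant and covariant effects of a map $f$ of $G$-sets.

The category $\CMon(\cV)$ of commutative monoids is semiadditive, and it is presentable if $\cV$ is.
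Since $\Span$ is semiadditive, the forgetful functor $\Mack(\CMon(\cV))\to\Mack(\cV)$ is an equivalence \cite[\S2 \& \S4]{GGN15}.
If $\cV$ is presentable and semiadditive, then $\Mack(\cV)$ is presentable.
Its colimits are computed pointwise, because finite products in $\cV$ are coproducts and so commute with colimits.
In particular, a square in $\Mack(\cV)$ is a pushout as soon as its values at $G/e$ and at $*$ are.
\end{recollection}

\subsection{\texorpdfstring{$\E_\infty$}{E-infinity}-algebras and coproducts}
\begin{recollection}\label{rec:calg}
Let $\Cat^\otimes=\CMon(\Cat)$ be the category of symmetric monoidal categories, and let $\CAlg(\cD)$ be the category of $\E_\infty$-algebras in $\cD\in\Cat^\otimes$.
Call $\cD$ \emph{cocartesian} if its tensor product is the coproduct.
\begin{enumerate}[label=(\alph*)]
\item The category $\CAlg(\cD)$ is cocartesian \cite[Proposition 3.2.4.7]{HA}.
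If $\cD$ is cocartesian, then $\CAlg(\cD)\to\cD$ is an equivalence \cite[Corollary 2.4.3.10]{HA}.
\item The functor $\CAlg\colon\Cat^\otimes\to\Cat$ has a left adjoint $J\mapsto J^\sqcup$, the free completion under finite coproducts with its cocartesian structure.
Indeed, $J^\sqcup$ is the envelope of the cocartesian operad on $J$, so this is \cite[Proposition 2.2.4.9 \& Theorem 2.4.3.18]{HA}.
If $\cD$ is cocartesian, the adjoint of a functor $J\to\cD$ is its coproduct-preserving extension.
\end{enumerate}
Decomposition into points and into orbits gives $*^\sqcup\simeq\Fin$ and $\cO^\sqcup\simeq\Fin_G$.
\end{recollection}

\subsection{\texorpdfstring{$C_p$-$\E_\infty$}{Cp-E-infinity}-algebras}
\begin{recollection}
A \emph{$G$-symmetric monoidal category} is an object of $\Mack(\Cat)\simeq\Mack(\Cat^\otimes)$.
Equivalently, it is a cocartesian fibration of $G$-operads $\cC^\otimes\to\underline{\Fin}_{G,*}$ \cite[Theorem 2.3.9]{NS22}.
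The category $\GAlg(\cC)$ of \emph{$C_p$-$\E_\infty$-algebras} consists of the sections of this fibration which preserve inert morphisms \cite[Definition 2.2.1]{NS22}.

For $G$-spectra we have $\cC(*)=\Sp^G$ and $\cC(G/e)=\Sp$, with trivial $G$-action, and $N=\pi_\otimes$ is the Hill--Hopkins--Ravenel norm \cite[\S9]{BH21}.
\end{recollection}

\begin{recollection}\label{rec:envelope}
Let $\F$ be the $G$-symmetric monoidal category with $\F(Y)=(\Fin_G)_{/Y}$, where $f^*$ is pullback and $f_\otimes$ is composition with $f$.
Its values are cocartesian, with $\F(G/e)\simeq\Fin$ and $\F(*)=\Fin_G$.
It is the monoidal envelope of the terminal $G$-operad.
The universal property of envelopes therefore gives an equivalence, natural in $\cC$,
\[
\GAlg(\cC)\simeq\Fun^\otimes_G(\F,\cC)
\]
with the category of $G$-symmetric monoidal functors; see \cite[Proposition 2.8.7]{NS22} or \cite[Proposition 2.2.4 \& \S5.2]{BHS22}.
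This is a formal consequence of the inert--active factorization system.
A functor $R\colon\F\to\cC$ has underlying $\E_\infty$-algebra $R(*)$, and sends a map of finite $G$-sets to the operation indexed by that map.
\end{recollection}

\section{Normed algebras}\label{sec:normed}
We restate Yang's definition so that it makes sense in any $G$-symmetric monoidal category $\cC$.

\subsection{Preliminaries}
\begin{ntn}
The composite $\cA=\CAlg\circ\cC$ is a $G$-symmetric monoidal category with cocartesian values.
Put $\cA^G=\cA(*)$ and $\cA^h=\cA(G/e)^{hG}$.
Restriction along $\pi$ gives a functor $(-)^e\colon\cA^G\to\cA^h$.
For spectra, this is the forgetful functor $\CAlg(\Sp^G)\to\CAlg(\Sp^{BG})$.
\end{ntn}

\begin{construction}\label{cons:lambda}
Let $A\in\cA^G$.
Applying spans to $A$ gives a map of Mackey functors
\begin{equation}\label{eq:powers}
\F^\simeq=\Map_{\Span}(*,-)\longrightarrow\cA .
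\end{equation}
At $*$, it sends a $G$-set $t\colon T\to *$ to $t_\otimes t^*A$.
We denote its restriction to $\partial\cO$ by $(NA^e,A)$.
Thus $G$ acts on $NA^e=\pi_\otimes\pi^*A$ through the automorphisms of $G/e$.

At $G/e$, the map \eqref{eq:powers} is a $G$-equivariant symmetric monoidal functor $\Fin^\simeq\to\cA(G/e)$, given by $S\mapsto (A^e)^{\otimes S}$.
Symmetric monoidal functors from $\Fin^\simeq$ and from $\Fin$ classify objects and $\E_\infty$-algebras respectively, and in $\cA(G/e)$ these agree by Recollection \ref{rec:calg}(a).
So our functor extends uniquely, hence equivariantly, to a symmetric monoidal functor on $\Fin$.
Take homotopy fixed points and restrict to $\cO\subset\Fin_G\simeq\Fin^{hG}$.
We obtain a diagram
\[
m(A^e)\colon\cO\to\cA^h ,
\]
which is the multiplication $(A^e)^{\otimes G}\to A^e$.
Since \eqref{eq:powers} commutes with restriction, we have an equivalence
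\begin{equation}\label{eq:shear}
(NA^e,A)^e\simeq m(A^e)|_{\partial\cO}.
\end{equation}
All of this is functorial in $A$ and in $\cC$.
\end{construction}

\begin{rmk}
For spectra, $(A^e)^{\otimes G}$ is an object of $\CAlg(\Sp^{BG})$ through the diagonal action, while the automorphisms of $G/e\in\cO$ act on it by permuting the factors.
The equivalence \eqref{eq:shear} is the double coset formula, which in coordinates is the shear map.
These are the conventions of \cite[Definition 1.2]{Yan23}.
\end{rmk}

\subsection{Definition and first example}
\begin{defn}\label{defn:normed}
Put $\cN_1=\cA^G$, and consider the commutative square given by $(-)^e$ and by restriction to $\partial\cO$:
\[
\begin{tikzcd}
\cN_2=\Fun(\cO,\cA^G)\ar[r]\ar[d] & \cN_3=\Fun(\cO,\cA^h)\ar[d]\\
\cN_4=\Fun(\partial\cO,\cA^G)\ar[r] & \cN_5=\Fun(\partial\cO,\cA^h).
\end{tikzcd}
\]
Let $\cN_\partial=\cN_3\times_{\cN_5}\cN_4$.
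The square gives a functor $\rho\colon\cN_2\to\cN_\partial$.
Construction \ref{cons:lambda} gives a functor $\lambda\colon\cN_1\to\cN_\partial$, which sends $A$ to $m(A^e)$ and $(NA^e,A)$, glued by \eqref{eq:shear}.
The category of \emph{normed $\E_\infty$-algebras} is
\[
\NAlg(\cC)=\cN_1\times_{\cN_\partial}\cN_2 .
\]
\end{defn}

\begin{rmk}
For spectra, $\cN_1,\dots,\cN_5$ are the five vertices of the diagram in \cite[Definition 3.11]{Yan23}, with the same numbering.
That diagram is the union of two cones, with apexes $\cN_1$ and $\cN_2$, on the cospan $\cN_3\to\cN_5\leftarrow\cN_4$.
Its limit is therefore the pullback above.
\end{rmk}

\begin{obs}\label{obs:u}
Take $\cC=\F$.
Then $\cA\simeq\F$, and $(-)^e\colon\Fin_G\to\Fin^{hG}$ is an equivalence.
Hence so are $\rho$ and the projection $\NAlg(\F)\to\cN_1=\Fin_G$.
The object $*\in\Fin_G$ thus has a contractible space of lifts $u\in\NAlg(\F)$.
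The component of $u$ in $\cN_2\simeq\cN_3$ is $m(*)$, which is the inclusion $\cO\subset\Fin_G$.
\end{obs}

\section{Comparing \texorpdfstring{$C_p$-$\E_\infty$}{Cp-E-infinity}-algebras and normed algebras}

\subsection{The forgetful functor}\label{subsec:gamma}
\begin{construction}\label{cons:gamma}
A map $R\colon\F\to\cC$ carries $u$ to a normed algebra $R(u)$ in $\cC$, with components $R(*)\in\cN_1$ and $R|_{\cO}\in\cN_2$.
This defines a natural map of spaces
\begin{equation}\label{eq:core}
\Map(\F,\cC)\longrightarrow\NAlg(\cC)^\simeq .
\end{equation}
For a category $E$, let $\cC^E=\Fun(E,\cC(-))$.
Every step of \S\ref{sec:normed} commutes with $\Fun(E,-)$, so $\NAlg(\cC^E)\simeq\Fun(E,\NAlg(\cC))$.
By Recollection \ref{rec:envelope}, the map \eqref{eq:core} for $\cC^E$ therefore has the form
\[
\Map\bigl(E,\GAlg(\cC)\bigr)\longrightarrow\Map\bigl(E,\NAlg(\cC)\bigr).
\]
It is natural in $E$, so it is composition with a functor
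\[
\gamma\colon\GAlg(\cC)\longrightarrow\NAlg(\cC).
\]
\end{construction}

\begin{rmk}\label{rmk:same}
For spectra, $\gamma$ is the functor of \cite[Construction 4.5 \& Corollary 4.7]{Yan23}.
To see this we need not compare homotopies.
That functor lifts $R\mapsto R(*)$, and it is defined by restricting sections along diagrams in $\underline{\Fin}_{G,*}$.
So it makes sense for all $\cC$, is natural in $\cC$, and is compatible with $\cC\mapsto\cC^E$.
By the Yoneda lemma, such a lift is determined by its value on $\id_\F$.
This value is a normed structure on $*\in\Fin_G$, and Observation \ref{obs:u} shows that there is only one.
\end{rmk}

\subsection{Free Mackey functors}\label{subsec:free}
Let $\cV$ be a presentable semiadditive category.
The restriction functor $\Mack(\cV)\to\Fun(\cO^\op,\cV)$ preserves limits and colimits, so it has a left adjoint $L$.
Let $\eta$ be the unit.

\begin{lemma}[Segal--tom Dieck splitting]\label{lem:split}
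For every $D\colon\cO^\op\to\cV$ and every orbit $Y$, the maps $f_\otimes\circ\eta\colon D(Z)\to LD(Y)$ induce an equivalence
\[
\theta\colon\colim_{(f\colon Z\to Y)\in(\cO_{/Y})^\simeq}D(Z)\longrightarrow LD(Y).
\]
That is, $LD(G/e)\simeq D(G/e)$ and $LD(*)\simeq D(*)\oplus D(G/e)_{hG}$, naturally in $D$.
\end{lemma}

\begin{proof}
Both sides preserve colimits in $D$.
We may therefore assume that $D=\Map(-,X)\otimes v$ with $X\in\cO$ and $v\in\cV$, since these objects generate $\Fun(\cO^\op,\cV)$ under colimits.

Suppose first that $\cV=\CMon(\Spc)$ and that $v$ is the free commutative monoid $\Sym(*)$.
Then $LD$ corepresents evaluation at $X$ on $\Mack(\cV)\simeq\Mack(\Spc)$.
By the Yoneda lemma, $LD=\Map_\Span(X,-)$.
The map $\theta$ is the disjoint union functor
\[
\Sym\{X\leftarrow Z\to Y : Z\text{ an orbit}\}\longrightarrow\{X\leftarrow Z\to Y : Z\text{ a finite $G$-set}\}.
\]
It is an equivalence of groupoids, because every finite $G$-set is uniquely a disjoint union of orbits.

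In general, let $\phi\colon\CMon(\Spc)\to\cV$ be left adjoint to $\Map(v,-)$, so that $\phi(\Sym S)\simeq S\otimes v$.
Both adjoints preserve finite direct sums, so they induce an adjunction on Mackey functors.
The right adjoint commutes with restriction to $\cO^\op$.
Hence $\phi$ commutes with $L$, compatibly with $\eta$.
As $\phi$ also preserves colimits, it carries the equivalence $\theta$ of the previous paragraph to the map $\theta$ for $D$.
\end{proof}

\begin{construction}\label{cons:P}
Take $\cV=\Cat^\otimes$.
Regard a functor $j\colon I\to J$ as a diagram $\cO^\op\to\Delta^1\to\Cat$, with value $I$ at $*$ and value $J$, with trivial action, at $G/e$.
Put $P_j=L(j^\sqcup)$.
By Recollection \ref{rec:calg}(b), a map $P_j\to\cC$ is the same as a map of $\cO^\op$-diagrams $j\to\cA$.
The right Kan extension of $\cA$ along $\cO^\op\to\Delta^1$ is the arrow $\cA^G\to\cA^h$, so
\[
\Map(P_j,\cC)\simeq\Map(I,\cA^G)\times_{\Map(I,\cA^h)}\Map(J,\cA^h).
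\]
Let $P_1$, $P_2$ and $P_\partial$ be the objects obtained when $j$ is $\id_*$, $\id_\cO$ and the inclusion $\partial\cO\subset\cO$, respectively.
By the last formula, they corepresent $\cN_1^\simeq$, $\cN_2^\simeq$ and $\cN_\partial^\simeq$.
Since $(-)^\sqcup$ preserves colimits, Lemma \ref{lem:split} gives the following values.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 & \text{at } G/e & \text{at } *\\ \hline
P_\partial & \cO^\sqcup & (\partial\cO)^\sqcup\oplus(\cO^\sqcup)_{hG}\\
P_2 & \cO^\sqcup & \cO^\sqcup\oplus(\cO^\sqcup)_{hG}\\
P_1 & *^\sqcup & (\partial\cO)^\sqcup
\end{array}
\end{equation}
We will need the identifications in the last row explicitly.
Let $a\in\CAlg(P_1(*))$ be the universal algebra, so that $\eta$ classifies $t^*a$ at an orbit $t\colon T\to *$.
By the definition of $\theta$, the equivalence $*^\sqcup\simeq P_1(G/e)$ is adjoint to $\pi^*a$.
Likewise, the equivalence $(\partial\cO)^\sqcup\simeq P_1(*)$ is adjoint to the functor $T\mapsto t_\otimes t^*a$ on $\partial\cO$, that is, to $(Na^e,a)$.
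\end{construction}

\subsection{Proof of the theorem}\label{subsec:proof}
By the Yoneda lemma, $\lambda$ and $\rho$ are corepresented by maps out of $P_\partial$, which we denote by the same letters.
The normed algebra $u$ of Observation \ref{obs:u} is then a commutative square in $\Mack(\Cat^\otimes)$:
\begin{equation}\label{eq:square}
\begin{tikzcd}
P_\partial\ar[r,"\rho"]\ar[d,"\lambda"'] & P_2\ar[d,"u_2"]\\
P_1\ar[r,"u_1"'] & \F .
\end{tikzcd}
\end{equation}
Here $u_1$ classifies $*\in\Fin_G$, and $u_2$ classifies the inclusion $\cO\subset\Fin_G$.
The map $\rho$ is induced by the map of arrows $(\partial\cO\subset\cO)\to\id_\cO$ which is the inclusion on sources and the identity on targets.

\begin{prop}\label{prop:pushout}
The square \eqref{eq:square} is a pushout.
\end{prop}

\begin{theorem}\label{thm:main}
For every $C_p$-symmetric monoidal category $\cC$, the functor $\gamma\colon\GAlg(\cC)\to\NAlg(\cC)$ is an equivalence.
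In particular this holds for $C_p$-spectra.
\end{theorem}

\begin{proof}
Apply $\Map(-,\cC)$ to \eqref{eq:square}.
The resulting map from $\Map(\F,\cC)$ to $\cN_1^\simeq\times_{\cN_\partial^\simeq}\cN_2^\simeq$ is \eqref{eq:core}, and it is an equivalence by Proposition \ref{prop:pushout}.
Replacing $\cC$ by $\cC^E$, we find that $\Map(E,\gamma)$ is an equivalence for every category $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pushout}]
By Recollection \ref{rec:mackey}, it is enough to evaluate at the two orbits.

\emph{At $G/e$.}
Under \eqref{eq:table}, the map $\rho$ is the identity of $\cO^\sqcup$.
The map $u_1\colon *^\sqcup\to\Fin$ sends the generator to $\pi^*(*)$, a one-point set, so it is an equivalence too.
Hence the square is a pushout.

\emph{At $*$.}
Consider the diagram
\[
\begin{tikzcd}
(\partial\cO)^\sqcup\ar[r]\ar[d,"\eta"'] & \cO^\sqcup\ar[d,"\eta"]\\
P_\partial(*)\ar[r,"\rho"]\ar[d,"\lambda"'] & P_2(*)\ar[d,"u_2"]\\
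P_1(*)\ar[r,"u_1"'] & \Fin_G .
\end{tikzcd}
\]
By \eqref{eq:table} and the naturality of $\theta$, the middle row is the direct sum of the top row and the identity of $(\cO^\sqcup)_{hG}$.
So the upper square is a pushout.

The left vertical composite is adjoint to the $\cN_4$-component of $\lambda(a)$, which is $(Na^e,a)$.
It is therefore the equivalence described at the end of Construction \ref{cons:P}.
The right vertical composite is adjoint to the inclusion $\cO\subset\Fin_G$, so it is the equivalence $\cO^\sqcup\simeq\Fin_G$.
Thus the outer rectangle is a pushout, and by the pasting law so is the lower square.
\end{proof}

\section{Applications \& examples}\label{sec:examples}

\subsection{Structures on a fixed algebra}
\begin{cor}\label{cor:fiber}
Let $A\in\CAlg(\cC(*))$.
The space of $C_p$-$\E_\infty$-structures on $A$ is the fiber, over the multiplication, of the map
\[
(-)^e\colon\Map_{\cA^G}(NA^e,A)^{hG}\longrightarrow\Map_{\cA^h}\bigl((A^e)^{\otimes G},A^e\bigr)^{hG}.
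\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, this space is the fiber of $\rho$ over $\lambda(A)$.
Since $\cO$ is the cone on $BG$, for any category $\cD$ the fiber of $\Fun(\cO,\cD)\to\Fun(\partial\cO,\cD)$ over $(x,y)$ is $\Map_\cD(x,y)^{hG}$.
Apply this to $\cD=\cA^G$ and to $\cD=\cA^h$.
\end{proof}

\begin{ex}
If $A$ is a Borel $\E_\infty$-ring in $\Sp^G$, then $\Map(B,A)\to\Map(B^e,A^e)$ is an equivalence for every $\E_\infty$-ring $B$ in $\Sp^G$.
So $A$ has a contractible space of $C_p$-$\E_\infty$-structures, as in \cite[Proposition 5.3]{Yan23}.
\end{ex}

\subsection{Algebras over a base}
\begin{ex}\label{ex:relative}
Let $k$ be a $C_p$-$\E_\infty$-ring.
Its modules form a $G$-symmetric monoidal category whose norm is the relative norm $M\mapsto k\otimes_{Nk^e}NM$ \cite[Appendix A]{Yan23}.
Theorem \ref{thm:main} applies to this category.
It identifies $C_p$-$\E_\infty$-algebras over $k$ with $\E_\infty$-algebras $A$ over $k$ together with an invariant $k$-algebra map $k\otimes_{Nk^e}NA^e\to A$ lifting the multiplication of $A^e$ over $k^e$.
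Compare \cite[\S5.3]{Yan23}.
\end{ex}

\end{document}
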